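\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathsf{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks

\begin{document}

\begin{center}
\LARGE Intermediate Intrinsic Volumes of Simplices in a Ball
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study whether the regular simplex has the largest intrinsic volume $V_k$ among the $n$-dimensional simplices in a ball. This is classical for $k=n$ and $k=n-1$, and the case $k=1$, the simplex mean width conjecture, was proved in 2026. We settle the case $k=2$ in all dimensions, and show that the regular simplex is a strict local maximizer for all $k$ and $n$. Globally, we prove that it is optimal up to a factor $1+o(1)$ when $k=n^{o(1)}$, and up to a factor $O(\sqrt{\log n})$ for all $k$. The exact global statement for $3\le k\le n-2$ is not proved here. The main tool is a sharp inequality between the variance of a Gaussian vector conditioned on a polyhedron and the Gaussian areas of its facets. It also gives a short proof of the weak simplex conjecture in a stronger form.
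\end{abstract}

\section{Extremal simplices and integral geometry}

Extremal problems for simplices are closely tied to comparison inequalities for Gaussian vectors. This connection has recently solved the problem of maximal mean width. Here we turn to the other coefficients of the tube formula. We first recall these quantities and what is known about them.

\subsection{The tube formula}

The intrinsic volumes of a convex body $K\subset\real^n$ are defined by Steiner's formula
$$\mathrm{Vol}\{x:\mathrm{dist}(x,K)\le\epsilon\}=\sum_{k=0}^n\omega_{n-k}\,\epsilon^{n-k}\,V_k(K),$$
where $\omega_j$ is the volume of the unit ball of $\real^j$. Up to constants, $V_1$, $V_{n-1}$ and $V_n$ are the mean width, the surface area and the volume. For $k\ge1$, $V_k$ is strictly increasing under inclusion of bodies with interior points. For a polytope it is the sum of the volumes of the $k$-faces, each weighted by the Gaussian measure of its normal cone; see \cite{Schneider}.

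\subsection{Simplices in a ball and Gaussian maxima}

One expects that every simplex $T$ in a ball satisfies
\begin{equation}\label{conj}
V_k(T)\le V_k(\Delta),\qquad 1\le k\le n,
\end{equation}
where $\Delta$ is an inscribed regular simplex. The case $k=n$ is elementary, and the case $k=n-1$ is due to \cite{Tanner}. Since $V_1(T)=\sqrt{2\pi}\,\E\max_{x\in T}\langle g,x\rangle$ for a standard Gaussian vector $g$, the case $k=1$ is a statement about Gaussian maxima. It stayed open for decades, together with the weak simplex conjecture of information theory; see \cite{Litvak} for the history and \cite{Bala} for local optimality of the simplex code.

Both conjectures were proved by \cite{MulA}, and the equality cases were also obtained by \cite{Su}. That proof compares the distribution functions of two maxima after a common Gaussian variable has been added. \cite{MulB} removed the added variable, and \cite{Jin} proved the corresponding statement for spherical caps.

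To our knowledge, \eqref{conj} has not been established for general $n$ and any $2\le k\le n-2$. The case $k=1$ gives an upper bound through the inequality
\begin{equation}\label{CM}
V_k\le V_1^k/k!
\end{equation}
of \cite{Chevet} and \cite{McMullen}. This bound exceeds $V_k(\Delta)$ by a factor exponential in $k$ when $k$ is a power of $n$.

\subsection{Extension to intermediate intrinsic volumes}

We prove \eqref{conj} for $k=2$, where it turns out to be a short consequence of the comparison of \cite{MulB}. For larger $k$ we work face by face. We prove \eqref{conj} near $\Delta$, and show that for all $T$
$$V_k(T)\le C\sqrt{\frac{\log (en)}{\log (en/k)}}\;V_k(\Delta),$$
where the whole factor may be replaced by $1+o(1)$ if $k=n^{o(1)}$. This falls short of \eqref{conj} for $3\le k\le n-2$.

Like \cite{Jin}, we combine the first variation at an extremal Gram matrix with a concavity property of Brunn--Minkowski type. In our argument the first variation bounds the average Gaussian perimeter of the normal cones from above, and the average length of their barycentres from below. An inequality between these two quantities, valid for every simplicial cone, then bounds the ratio $V_k/V_{k-1}$.

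\subsection{Outline of the paper}

Section \ref{main} states the main result. Section \ref{poly} proves the inequalities for polyhedra and cones. Section \ref{faces} relates faces of consecutive dimensions, computes the first variation and treats $V_2$. The global bound is obtained in Section \ref{ratios} and the local statement in Section \ref{local}. In Section \ref{application} we apply the inequality for polyhedra to Gaussian maxima.

\section{Intrinsic volumes of inscribed simplices}\label{main}

\subsection{Set up and notation}

Let $n\ge2$ and $m=n+1$. A simplex is always $n$-dimensional, with vertices $v_1,\dots,v_m$. Let $B\subset\real^n$ be the closed centred ball of radius $r=\sqrt{n/m}$. An inscribed regular simplex $\Delta$ then has edges of length $\sqrt2$ and Gram matrix $G_\Delta=\mathrm{Id}-\one\one^T/m$. Call $T$ \emph{tight} if its vertices lie on $\partial B$ and $0\in T$.

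\begin{remark}\label{tight}
If $T\subset B$ is not tight, then some tight simplex has strictly larger $V_1,\dots,V_n$. Indeed, after a translation and a dilation by a factor at least $1$, the smallest ball containing $T$ is $B$, and then $0\in T$. A vertex inside $B$ can be moved to $\partial B$ by prolonging an edge, which enlarges $T$.
\end{remark}

To a set $S\subset\{1,\dots,m\}$ with $k+1$ elements we attach the following objects.
\begin{enumerate}[label=\textbf{(\Alph*)},itemsep=2pt]
\item The face $F_S$, its $k$-volume $|F_S|$, its centroid $g_S$, and the heights $h_j$ of its vertices over the opposite facets of $F_S$.
\item The point $c_S$ of its affine hull nearest to $0$, with barycentric coordinates $\alpha_j$, $j\in S$.
\item The Gram matrix $\Gamma_S$ of the vectors $v_j-g_S$, $j\in S$, and its pseudo-inverse $K_S$. The latter is the Gram matrix of the gradients of the barycentric coordinates, so $\tr K_S=\sum_j h_j^{-2}$. For $\Delta$, both matrices equal the orthogonal projection $\Pi$ of $\real^S$ onto $\one^\perp$.
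\item The normal cone $\calN_S$, a simplicial cone of dimension $n-k$, and its standard Gaussian measure $\gamma_S$ within its linear span.
\end{enumerate}
Thus $V_k(T)=\sum_{|S|=k+1}\gamma_S|F_S|$. We write $\A_k$ for the average over the $k$-faces with the weights $\gamma_S|F_S|/V_k(T)$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\subsection{Main result}

\begin{thm}\label{mainthm}
\emph{Simplices in a ball:} Let $T\subset B$ be a simplex.
\begin{enumerate}[label=(\Alph*).]
\item $V_2(T)\le V_2(\Delta)$, with equality only if $T$ is congruent to $\Delta$.
\item If $T$ is close enough to $\Delta$ and not congruent to it, then $V_k(T)<V_k(\Delta)$ for $2\le k\le n$.
\item There is an absolute constant $C$ such that
\begin{align}
V_k(T)&\le C\sqrt{\frac{\log(em)}{\log(em/k)}}\;V_k(\Delta)&&\text{for }1\le k\le n,\label{allk}\\
V_k(T)&\le\Big(1+C\,\frac{\log(k\log(em))}{\log(em)}\Big)V_k(\Delta)&&\text{for }1\le k\le\sqrt n.\label{smallk}
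\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
Part (A) follows from Remark \ref{tight} and Theorem \ref{V2}. A simplex close to $\Delta$ contains its circumcentre, so its circumradius is at most $r$. After a translation and a dilation by a factor at least $1$, it is tight and still close to $\Delta$. Part (B) therefore follows from Theorem \ref{locthm}.

For (C), put $\Theta_k=\sup_{T\subset B}V_k(T)/V_k(\Delta)$. In Section \ref{ratios} we define positive numbers $t_k$, decreasing in $k$, and show in Lemma \ref{regular} that $V_k(\Delta)\ge(2\pi)^{k/2}t_1\cdots t_k/k!$ and
\begin{equation}\label{tk}
2\log(m/k)-2\log\big(\sqrt{2\pi}(1+t_k)\big)\le t_k^2\le2\log(m/k).
\end{equation}
The usual bound on a Gaussian maximum gives $V_1(T)\le\sqrt{2\pi}\sqrt{2\log m}$. Hence by \eqref{CM},
$$\Theta_k\le\prod_{j\le k}\frac{\sqrt{2\log m}}{t_j}=1+O\Big(\frac{\log\log(em)}{\log(em)}\Big)\qquad\text{for }k\le39.$$
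For $k\ge40$, Theorem \ref{ladder} gives
$$\Theta_k\le\Theta_{39}\exp\int_{t_k}^{t_{39}}\frac{dt}{\max(t,\sqrt{2/\pi})}.$$
The exponential is at most $e\max(t_{39},\sqrt{2/\pi})/\max(t_k,\sqrt{2/\pi})$, and it is also at most $t_{39}/t_k$. With \eqref{tk}, these two bounds give \eqref{allk} and \eqref{smallk} respectively.
\end{proof}

\section{Gaussian measure on polyhedra and cones}\label{poly}

We compare each facet of a polyhedron with the boundary of a half-line. Let $Z$ be standard normal and put
$$z(s)=\frac{\varphi(s)}{\Phi(s)},\qquad\eta(s)=s+z(s)=\E[s-Z\mid Z\le s],\qquad\nu(s)=1-z(s)\eta(s)=\Var(Z\mid Z\le s).$$
Then $z'=-z\eta$ and $\eta'=\nu>0$. So $z$ is a decreasing, log-concave bijection from $\real$ onto $(0,\infty)$. Define a continuous function $\kappa$ on $[0,\infty)$ by
$$\kappa(0)=0,\qquad\kappa(y)=y(y+s)\quad\text{when }y=z(s).$$
The convexity of $z$ in the next lemma is due to \cite{Sampford}.

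\begin{lemma}\label{kappa}
The function $\kappa$ is increasing and concave, and $z$ is convex.
\end{lemma}

\begin{proof}
We have $\nu'=z(\eta^2-\nu)=(1-\nu)(\eta^2-\nu)/\eta$ and $\kappa(z)=1-\nu$. Therefore
$$\kappa'(z(s))=\eta-\frac\nu\eta,\qquad\frac d{ds}\kappa'(z(s))=\frac w{\eta^2},\qquad\text{where }w=\nu(1+2\eta^2)-\eta^2.$$
As $a=-s\to\infty$, the asymptotic series for Mills' ratio gives
$$\eta=a^{-1}-2a^{-3}+10a^{-5}+O(a^{-7}),\qquad\nu=a^{-2}-6a^{-4}+50a^{-6}+O(a^{-8}),$$
so $w=6a^{-6}+O(a^{-8})$ is positive near $-\infty$. At a zero of $w$ we have $\nu'=2\nu\eta(1-\nu)$, and hence $w'=2\nu\eta(\eta^2+2\nu)>0$. Thus $w$ has no first zero, and $w>0$ everywhere.

It follows that $\kappa'(z(s))$ increases with $s$, so $\kappa$ is concave. It tends to $0$ as $s\to-\infty$, so $\kappa'>0$. Finally, $z''=\nu'=z\eta\,\kappa'(z)>0$.
\end{proof}

Let $P\subset\real^d$ be a polyhedron with interior points, whose facets lie in the hyperplanes $\langle x,u_j\rangle=a_j$, with outer unit normals $u_j$. Let $y_j$ be the integral of the standard Gaussian density over the $j$th facet, divided by the Gaussian measure of $P$. Let $X$ be a standard Gaussian vector conditioned on $P$. Apply the divergence theorem to the Gaussian density multiplied by a constant field, and then by $x-\E X$. This gives
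\begin{equation}\label{stein}
\E X=-\sum_jy_ju_j,\qquad d-\tr\Cov X=\sum_jy_j\big(a_j-\langle\E X,u_j\rangle\big).
\end{equation}

\begin{lemma}\label{variance}
\emph{Variance and facet areas:} We have $d-\tr\Cov X\le\sum_j\kappa(y_j)$, with equality if the $u_j$ are orthogonal.
\end{lemma}

\begin{proof}
Fix $j$ and let $z(s)=y_j$. Let $f$ be the density of $a_j-\langle X,u_j\rangle$ on $[0,\infty)$, so that $f(0)=y_j$. Let $f_s(x)=\varphi(s-x)/\Phi(s)$, a probability density on $[0,\infty)$ with mean $\eta(s)$.

Marginals of log-concave functions are log-concave \citep{Prekopa}, so $f(x)e^{x^2/2}$ is log-concave. Thus $f/f_s$ is log-concave and equals $1$ at $0$, and $\{f\ge f_s\}$ is an interval containing $0$. If it is unbounded, then $f=f_s$. Otherwise let $x_0$ be its right endpoint. Then $\int(x-x_0)(f-f_s)\,dx\le0$. In both cases
$$a_j-\langle\E X,u_j\rangle\le\eta(s)=\kappa(y_j)/y_j,$$
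and we conclude by \eqref{stein}. For orthogonal normals, $f=f_s$.
\end{proof}

The normal cones of a regular simplex are not orthants, so Lemma \ref{variance} is wasteful for them. We reduce the loss by adding a dimension and applying the lemma to slices.

\begin{thm}\label{cone}
\emph{Simplicial cones:} Let $\calN\subset\real^N$ be a simplicial cone of dimension $N$, and put $b=\E X$ and $p=\sum_jy_j$ in the notation above. Then $|b|\le p$, and for $0<c<1$,
$$|b|^2-c\le N\kappa\Big(\frac{\sqrt{p^2-c|b|^2}}N\Big).$$
\end{thm}

\begin{proof}
By \eqref{stein}, $0<|b|\le p$. Let $Z$ be standard normal and independent of $X$, and put
$$Y=(X,Z),\qquad\omega=\big(\sqrt c\,b/|b|,\sqrt{1-c}\big),\qquad\tau=\langle Y,\omega\rangle.$$
Given $\tau$, the vector $Y-\tau\omega$ is a standard Gaussian vector in $\omega^\perp$, conditioned on a polyhedron with $N$ facets. Let $y_j(\tau)$ be its normalized facet areas, and put $\theta_j=\langle(u_j,0),\omega\rangle$. The co-area formula on the $j$th facet of $\calN\times\real$ gives $\E y_j(\tau)=y_j(1-\theta_j^2)^{1/2}$. By \eqref{stein}, $\sum_jy_j\theta_j=-\sqrt c\,|b|$. Concavity of $(1-\theta^2)^{1/2}$ then gives
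$$\sum_j\E y_j(\tau)\le\sqrt{p^2-c|b|^2}.$$
By Lemmas \ref{variance} and \ref{kappa} and Jensen's inequality,
$$N-\E\tr\Cov(Y\mid\tau)\le N\kappa\big(\sqrt{p^2-c|b|^2}/N\big).$$
Since $\calN$ is a cone, $\E|Y|^2=N+1$. So the left side equals
$$\E|\E(Y\mid\tau)|^2-1\ge|b|^2+\Var\tau-1,$$
and $\Var\tau\ge1-c$.
\end{proof}

\section{Sums over faces}\label{faces}

Let $1\le k\le n$ and $|I|=k$. Write $b_I$ and $p_I$ for the quantities of Theorem \ref{cone} attached to $\calN_I$. The facets of this cone are the cones $\calN_S$ with $S=I\cup\{j\}$. The inner unit normal $n_{I,j}$ of such a facet is also the outer unit normal of $F_I$ in $F_S$. Put
$$R_k(T)=\frac{k\,V_k(T)}{\sqrt{2\pi}\,V_{k-1}(T)}.$$

\begin{lemma}\label{updown}
\emph{Consecutive dimensions:} For every function $\psi$ of the $(k-1)$-faces,
$$\A_{k-1}\,p_I=R_k\,\A_k\sum_{j\in S}\frac1{h_j},\qquad
\A_{k-1}\big[\langle b_I,g_I\rangle\psi(I)\big]=R_k\,\A_k\sum_{j\in S}\alpha_j\psi(S\setminus j).$$
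In particular, $\A_{k-1}\langle b_I,g_I\rangle=R_k$.
\end{lemma}

\begin{proof}
By the definition of $p_I$ and by \eqref{stein},
$$\sqrt{2\pi}\,\gamma_Ip_I=\sum_{j\notin I}\gamma_{I\cup j},\qquad\sqrt{2\pi}\,\gamma_Ib_I=\sum_{j\notin I}\gamma_{I\cup j}\,n_{I,j}.$$
For $S=I\cup j$ we have $|F_I|=k|F_S|/h_j$ and $\langle n_{I,j},g_I\rangle=\langle n_{I,j},g_I-c_S\rangle=\alpha_jh_j$. Multiply by $|F_I|$, sum over $I$ and group the terms by $S$.
\end{proof}

The next lemma is a form of Schl\"afli's differential formula. We include the proof.

\begin{lemma}\label{variation}
\emph{First variation:} Let $G$ be the Gram matrix of the vertices of a simplex $T$, in a space of any dimension, and let $T_s$ have Gram matrix $G+s(G_\Delta-G)$. Then
$$\frac d{ds}\Big|_{s=0}\log V_k(T_s)=\frac12\,\A_k[\tr K_S-k].$$
\end{lemma}

\begin{proof}
The number $|F_S|^2$ is a constant times the product of the nonzero eigenvalues of $\Gamma_S$, and $\Gamma_S'=\Pi-\Gamma_S$. So $(\log|F_S|)'=(\tr K_S-k)/2$, and it remains to show that $\sum_S|F_S|\gamma_S'=0$.

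This is trivial for $k=n$. Otherwise, up to congruence, $T\subset\real^n$ and $T_s=L_sT$ for a smooth path of linear maps with $L_0=\mathrm{Id}$. All normal cones then move with the same velocity field $\xi(x)=-(L_0')^Tx$. Motion orthogonal to the span of $\calN_S$ changes neither the area element nor $|x|$ to first order. Hence only the boundary flux contributes:
$$\gamma_S'=-(2\pi)^{-(n-k)/2}\sum_{j\notin S}\int_{\calN_{S\cup j}}\langle\xi(x),n_{S,j}\rangle\,e^{-|x|^2/2}\,dx.$$
Multiply by $|F_S|$ and group the terms by $U=S\cup j$. Each group vanishes, by Minkowski's relation $\sum_{j\in U}|F_{U\setminus j}|\,n_{U\setminus j,j}=0$ for the simplex $F_U$.
\end{proof}

For $V_2$ we use the following result of \citet[Theorem 1.1]{MulB}; see also \citet[Corollary 4.1]{Jin}. Let $X$ be a centred Gaussian vector in $\real^m$ with unit variances, and let $X^\Delta$ be one with all correlations equal to $-1/(m-1)$. Then for every $t>0$,
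\begin{equation}\label{dom}
\PP(\max_iX_i>t)\le\PP(\max_iX^\Delta_i>t),
\end{equation}
and the inequality is strict unless $X$ and $X^\Delta$ have the same law.

\begin{thm}\label{V2}
\emph{The second intrinsic volume:} If $T$ is tight and not regular, then $V_2(T)<V_2(\Delta)$.
\end{thm}

\begin{proof}
Let $M_T=\max_i\langle g,v_i\rangle$. Apply the divergence theorem on $\calN_{\{i\}}$ to the Gaussian density multiplied by $\langle x,v_i\rangle v_i$, and sum over $i$. Since $n_{\{i\},j}=(v_i-v_j)/|v_i-v_j|$, we obtain a Gaussian form of Minkowski's formula for $V_2$:
$$\E M_T^2-r^2=\frac1{\sqrt{2\pi}}\sum_{|I|=2}\gamma_I|F_I|\langle b_I,g_I\rangle=\frac{V_2(T)}\pi.$$
The last step is Lemma \ref{updown}. As $0\in T$, we have $M_T\ge0$, and so $\E M_T^2=\int_0^\infty2t\,\PP(M_T>t)\,dt$. Now apply \eqref{dom}.
\end{proof}

\section{Ratios of consecutive intrinsic volumes}\label{ratios}

For real $k\in(0,m)$ put $N=m-k$, and let $t_k$ be the unique positive solution of $kt=Nz(t)$. It decreases with $k$, and
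\begin{equation}\label{root}
\frac km=\frac{z(t_k)}{\eta(t_k)},\qquad\frac Nm=\frac{t_k}{\eta(t_k)}.
\end{equation}
We show that $R_k$ is at least $t_k$ for the regular simplex, and not much larger for an extremal one.

\begin{lemma}\label{regular}
For integers $1\le k\le n$ we have $R_k(\Delta)\ge t_k$, and \eqref{tk} holds.
\end{lemma}

\begin{proof}
Realize $\Delta$ as the convex hull of the standard basis of $\real^m$. A face with $k$ vertices has volume $\sqrt k/(k-1)!$ and external angle $\int\varphi(u)\Phi(u/\sqrt k)^{N}du$. This gives the known formula \citep{BH}
$$V_{k-1}(\Delta)=\binom mk\frac{k\,(2\pi)^{(k-1)/2}}{(k-1)!}\int\varphi^k\Phi^N.$$
Let $\zeta$ have density proportional to $\varphi^k\Phi^N$. Then $R_k(\Delta)=(N/k)\E z(\zeta)$, which equals $\E\zeta$ by integration by parts. As $z$ is convex, $k\E\zeta\ge Nz(\E\zeta)$, and so $\E\zeta\ge t_k$.

For $t\ge0$ we have $\varphi(t)\le z(t)\le2\varphi(t)$ and $2\varphi(0)\le\eta(t)\le1+t$. With \eqref{root}, this gives \eqref{tk}.
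\end{proof}

The coordinates $\alpha_j$ in Lemma \ref{updown} may be negative. The next lemma controls their effect.

\begin{lemma}\label{face}
If $T$ is tight, $k\ge40$ and $|S|=k+1$, then
$$\sum_{j\in S}\alpha_j|g_{S\setminus j}|^2\le\frac N{km}+\frac{k-1}{k^2}(\tr K_S-k).$$
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be the nonzero eigenvalues of $\Gamma_S$, and put
$$\varepsilon=\sum_a(\lambda_a+\lambda_a^{-1}-2),\qquad D=|g_S-c_S|^2.$$
We have $kg_{S\setminus j}=(k+1)g_S-v_j$, $\langle g_S,c_S\rangle=|g_S|^2-D$ and $|g_S|^2=r^2-\tr\Gamma_S/(k+1)$. Therefore
\begin{align*}
k^2\sum_j\alpha_j|g_{S\setminus j}|^2&=k^2r^2-(k-1)\tr\Gamma_S+2(k+1)D\\
&=\frac{kN}m+(k-1)(\tr K_S-k)+2(k+1)D-(k-1)\varepsilon.
\end{align*}
It remains to show that $2(k+1)D\le(k-1)\varepsilon$.

Suppose first that $\varepsilon\le1/5$. Let $q$ be the diagonal of $\Gamma_S-\Pi$. The point $c_S$ is equidistant from the vertices of $F_S$, so $2\langle v_j-g_S,c_S-g_S\rangle=(\Pi q)_j$. Hence
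$$4D=q^TK_Sq\le\frac{\sum_a(\lambda_a-1)^2}{\lambda_{\min}}\le\frac{\lambda_{\max}}{\lambda_{\min}}\,\varepsilon.$$
Since $(\log\lambda)^2\le\lambda+\lambda^{-1}-2$, we have $\lambda_{\max}/\lambda_{\min}\le e^{\sqrt{2\varepsilon}}<1.9$. The claim follows from $0.95(k+1)\le k-1$.

Suppose next that $\varepsilon>1/5$. From $D\le|g_S|^2$ and $r<1$ we get
$$(k+1)D\le1+\sum_a(1-\lambda_a)_+\le1+x,\qquad\text{where }x=\sqrt{k\varepsilon}\ge\sqrt8.$$
For such $x$ we have $2+2x\le\frac{39}{40}x^2\le(k-1)\varepsilon$.
\end{proof}

\begin{lemma}\label{critical}
\emph{Ratio at a critical simplex:} Let $40\le k\le n$, and let $T$ be tight with $\A_k\tr K_S\le k$. Then
$$R_k(T)\le t_k\,e^{\ell(k)},\qquad\text{where }\ \ell(k)=\frac1{k\,(1+t_k\eta(t_k))}.$$
\end{lemma}

\begin{proof}
Put $t=R_k(T)$. By Lemma \ref{updown} and the Cauchy--Schwarz inequality,
\begin{equation}\label{per}
\A_{k-1}\,p_I\le t\sqrt{k(k+1)}.
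\end{equation}
Since $0\in T$, we have $\langle x,g_I\rangle\ge0$ on $\calN_I$, and so $\langle b_I,g_I\rangle\ge0$. These weights have average $t$. By Lemmas \ref{updown} and \ref{face},
$$\A_{k-1}\big[\langle b_I,g_I\rangle|g_I|^2\big]\le\frac{tN}{km}.$$
Two applications of the Cauchy--Schwarz inequality now give
$$t^2\le\A_{k-1}|b_I|\cdot\A_{k-1}\big[\langle b_I,g_I\rangle|g_I|\big]\le\A_{k-1}|b_I|\cdot t\sqrt{\frac N{km}},$$
that is,
\begin{equation}\label{bar}
\A_{k-1}|b_I|\ge t\sqrt{km/N}.
\end{equation}

Apply Theorem \ref{cone} with $c=N/m$ to each $\calN_I$, and average. The function $(p,\beta)\mapsto(p^2-c\beta^2)^{1/2}$ is concave on $0\le\beta\le p$, and $\kappa$ is increasing and concave. So Jensen's inequality, \eqref{per} and \eqref{bar} yield
$$\frac{km}N\,t^2-\frac Nm\le N\kappa\Big(\frac{kt}N\Big).$$
Define $s$ by $z(s)=kt/N$. The right side is $kts+k^2t^2/N$, and therefore
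$$s\ge t-\frac N{kmt}.$$
We may assume that $t=t_ke^x$ with $x>0$. Write $\eta=\eta(t_k)$, which equals $mt_k/N$ by \eqref{root}. The function $\log z$ is concave with derivative $-\eta$ at $t_k$, so
$$x=\log\frac{z(s)}{z(t_k)}\le-\eta\,(s-t_k)\le-\eta\,(t-t_k)+\frac{\eta N}{kmt_k}\le-\eta\,t_kx+\frac1k.$$
This says that $x\le\ell(k)$.
\end{proof}

\begin{thm}\label{ladder}
\emph{Global bound:} For $40\le k\le n$,
$$\Theta_k\le\Theta_{39}\exp\int_{t_k}^{t_{39}}\frac{dt}{\eta(t)},$$
and $\eta(t)\ge\max(t,\sqrt{2/\pi})$ for $t\ge0$.
\end{thm}

\begin{proof}
For $\delta>0$, maximize $V_kV_n^\delta$ over the convex hulls of $m$ points of $B$. A maximizer $T^\delta$ is $n$-dimensional, and it is tight by Remark \ref{tight}. Apply Lemma \ref{variation} to it. For $0\le s\le1$, the vertices of $T_s$ lie on a sphere of radius $r$ in $\real^m$, so $T_s$ is congruent to a simplex in $B$. Hence $\log V_k+\delta\log V_n$ has nonpositive derivative at $s=0$.

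For the full vertex set $S$ we have $\tr\Gamma_S\le mr^2=n$, and so $\tr K_S\ge n$. Thus $\log V_n$ has nonnegative derivative, and it follows that $\A_k\tr K_S\le k$. By Lemmas \ref{critical} and \ref{regular},
$$\frac{V_k(T^\delta)}{V_k(\Delta)}=\frac{R_k(T^\delta)}{R_k(\Delta)}\cdot\frac{V_{k-1}(T^\delta)}{V_{k-1}(\Delta)}\le e^{\ell(k)}\Theta_{k-1}.$$
Letting $\delta\to0$ gives $\Theta_k\le e^{\ell(k)}\Theta_{k-1}$.

Now regard $k$ as a real variable and put $t=t_k$. By \eqref{root}, $1/\ell(k)=m(z/\eta+tz)$. The derivative of this expression in $t$ is $-mz(\nu/\eta^2+t\eta)<0$. So $\ell$ decreases with $k$, and $\sum_{j=40}^k\ell(j)\le\int_{39}^k\ell$. Logarithmic differentiation of $kt=Nz(t)$ gives
$$\frac m{kN}\,dk=-\frac{1+t\eta}t\,dt,\qquad\text{that is,}\qquad\ell(k)\,dk=-\frac{dt}{\eta(t)}.$$
This proves the bound. The last assertion holds because $z>0$, $\eta$ is increasing and $\eta(0)=\sqrt{2/\pi}$.
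\end{proof}

\section{Second variation at the regular simplex}\label{local}

Thanks to Lemma \ref{variation}, the second variation of $V_k$ involves only the first variation of the external angles.

\begin{thm}\label{locthm}
\emph{Local maximality:} Let $2\le k\le n$. Let $H\ne0$ be a symmetric matrix with zero diagonal such that $G_\Delta+H$ is positive semidefinite. If $\|H\|$ is small enough, the simplex with Gram matrix $G_\Delta+H$ has $V_k<V_k(\Delta)$.
\end{thm}

\begin{proof}
Matrix norms are Frobenius norms. It suffices to show that $\A_k[\tr K_S-k]>0$ for all such $H$, since Lemma \ref{variation} then applies at every $G_\Delta+sH$ with $0<s\le1$.

Let $H_S$ be the principal submatrix on $S$, and put $\sigma_S=\one^TH_S\one$ and $\sigma=\one^TH\one$. As $\Gamma_S=\Pi+\Pi H_S\Pi$,
$$\tr K_S-k=\frac{\sigma_S}{k+1}+\|\Pi H_S\Pi\|^2+O(\|H\|^3).$$
Let $L_S$ be the linear term in $H$ of $\log(\gamma_S|F_S|)$, and let $\avg$ be the uniform average over $|S|=k+1$. Then $\A_k[\tr K_S-k]$ is a positive multiple of
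\begin{equation}\label{expand}
\frac{k\sigma}{m(m-1)}+Q(H)+O(\|H\|^3),\qquad Q(H)=\avg\Big[\|\Pi H_S\Pi\|^2+\frac{\sigma_SL_S}{k+1}\Big].
\end{equation}

Write $H=H^0+H^1+H^2$, where all three have zero diagonal, $H^0$ is constant off the diagonal, $H^1_{ij}=x_i+x_j$ for $i\ne j$ with $\sum_ix_i=0$, and $H^2$ has zero row sums. These components lie in inequivalent irreducible representations of the symmetric group, the last being absent when $m=3$. So they are orthogonal for the invariant quadratic form $Q$, and $Q(H^0)=O(\sigma^2)$. Testing $G_\Delta+H$ on $\one$ and on $\one-H\one$ gives
$$\sigma\ge0,\qquad\sigma\ge|H\one|^2+O(\|H\|^3)\ge(m-2)^2|x|^2+O(\|H\|^3).$$
Consequently \eqref{expand} is positive for small $H\ne0$, once we prove for nonzero $H^1$ and $H^2$ that
\begin{equation}\label{goal}
Q(H^2)>0,\qquad Q(H^1)>-\frac{k(m-2)^2}{m(m-1)}|x|^2.
\end{equation}

\noindent\textbf{The linear term.} Put $M=m-k-1$. The angle $\gamma_S$ is the orthant probability of a Gaussian vector in $\real^M$. Its covariance is the Gram matrix of the components of $v_l-g_S$, $l\notin S$, orthogonal to $F_S$. At $H=0$ the vectors $v_l-g_S$ are already orthogonal to $F_S$, and have common correlation $\rho=1/(k+2)$. So the projection may be ignored to first order, and the linear term of the $(l,l')$ correlation is
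$$(1-\rho)\Big[H_{ll'}-(1-\rho)\Big(\bar H_l+\bar H_{l'}-\frac{\sigma_S}{(k+1)^2}\Big)\Big],\qquad\bar H_l=\frac1{k+1}\sum_{i\in S}H_{il}.$$
Let $\dot\rho_S$ be its average over the pairs $l\ne l'$ outside $S$. By symmetry,
$$L_S=-\frac{\sigma_S}{2(k+1)}+\chi\,\dot\rho_S,$$
where $\chi$ is the logarithmic derivative in $\rho$ of the equicorrelated orthant probability. The second term is absent if $M\le1$.

By the inequality of \cite{Slepian}, $\chi\ge0$. The orthant probability depends only on the ratio $\lambda=(1+(M-1)\rho)/(1-\rho)$ of the two eigenvalues of the covariance. Its logarithmic derivative in $\log\lambda$ is $(\E W^2-1)/2$, where $W$ is the standardized coordinate along $\one$, conditioned on the orthant. Since the orthant is a cone, $\E W^2\le M$. Therefore
\begin{equation}\label{chi}
0\le\chi\le\frac{M-1}2\cdot\frac{d\log\lambda}{d\rho}=\frac{M(M-1)(k+2)^2}{2(k+1)m}.
\end{equation}

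\noindent\textbf{The case $H=H^2$.} Here $\sum_{l,l'\notin S}H_{ll'}=\sigma_S$ and $\sum_{l\notin S}\bar H_l=-\sigma_S/(k+1)$. So $\dot\rho_S$ is a positive multiple of $\sigma_S$, and $\chi\sigma_S\dot\rho_S\ge0$. Let $\pi_i$ be the proportion of the sets $S$ that contain $i$ given indices. Then
$$\avg\|H_S\|^2=\pi_2\|H\|^2,\qquad\avg|H_S\one|^2=(\pi_2-\pi_3)\|H\|^2.$$
Expanding $\|\Pi H_S\Pi\|^2$, we obtain
$$Q(H)\ge\avg\Big[\|H_S\|^2-\frac{2|H_S\one|^2}{k+1}+\frac{\sigma_S^2}{2(k+1)^2}\Big]\ge\frac{k-1}{k+1}\,\pi_2\|H\|^2>0.$$

\noindent\textbf{The case $H=H^1$.} Put $x_S=\sum_{i\in S}x_i$, which vanishes if $M=0$. Direct computation gives
$$\sigma_S=2kx_S,\qquad\dot\rho_S=-\frac{2m\,x_S}{M(k+2)^2}\quad(M\ge2),\qquad\avg x_S^2=\frac{(k+1)M}{m(m-1)}|x|^2.$$
By \eqref{chi}, $x_SL_S\ge-\frac{k+M-1}{k+1}x_S^2=-\frac{m-2}{k+1}x_S^2$. Hence
$$Q(H)\ge-\frac{2M}{k+1}\cdot\frac{k(m-2)}{m(m-1)}|x|^2.$$
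As $k\ge2$, we have $2M/(k+1)<m-2$. This proves \eqref{goal}.
\end{proof}

\section{An application}\label{application}

Let $X$ be a centred Gaussian vector in $\real^m$ with unit variances, and let $Z$ be an independent standard normal variable. Put
$$F(t)=\PP\Big(\sqrt{\tfrac{m-1}m}\,\max_iX_i+\tfrac1{\sqrt m}Z\le t\Big).$$
For $X=X^\Delta$ we have $F=\Phi^m$. \cite{MulA} proved that $F\ge\Phi^m$ for every $X$. Taking exponential moments gives the weak simplex conjecture, and taking means gives \eqref{conj} for $k=1$. Lemma \ref{variance} strengthens this comparison to the reversed hazard rate order.

\begin{thm}
\emph{Monotone ratio:} The function $F/\Phi^m$ is nonincreasing on $\real$, with limit $1$ at $+\infty$.
\end{thm}

\begin{proof}
The number $F(t)$ is the Gaussian measure of a polyhedron $\{x:\langle x,u_j\rangle\le t\text{ for all }j\}$ with at most $m$ facets, where $\langle u_j,e\rangle=m^{-1/2}$ for a unit vector $e$. Put $y=F'(t)/(mF(t))=\sum_jy_j/m$, and let $b$ be the Gaussian barycentre of the polyhedron. By \eqref{stein}, $|b|^2\ge\langle b,e\rangle^2=my^2$. By \eqref{stein} and Lemmas \ref{variance} and \ref{kappa},
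$$my(t+y)\le myt+|b|^2\le\sum_j\kappa(y_j)\le m\kappa(y)=my(y+s),$$
where $z(s)=y$. Hence $s\ge t$ and $y\le z(t)$. This is the inequality $(\log F)'\le(\log\Phi^m)'$.
\end{proof}

\section{Discussion}

Two questions remain.
\begin{itemize}
\item We have not proved \eqref{conj} globally for $3\le k\le n-2$. The inequalities \eqref{per} and \eqref{bar} are equalities for $\Delta$, whereas Theorem \ref{cone} is not an equality for its normal cones. A natural next step is to decide whether a regular cone has the largest $|b|$ among the simplicial cones with a given value of $p$.
\item The same extremal problem can be posed for the quermassintegrals of spherical simplices in a cap. \cite{Jin} solve it for the spherical mean width. We do not know whether the argument of Section \ref{ratios} has a spherical counterpart.
\end{itemize}

\end{document}
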